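\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\set}[1]{\mathcal{#1}}
\newcommand{\card}[1]{\lvert#1\rvert}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfY}{\mathbf{Y}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\vis}{\operatorname{vis}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Cal}{C_{\ell}(\rho)}
\newcommand{\Ceo}{C_{\textnormal{0-u}}}

\begin{document}
\title{The Listsize Capacity Is Uncomputable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A decoder that never discards a possible message produces a list. The listsize capacity of a discrete memoryless channel is the supremum of the rates at which the $\rho$-th moment of the size of this list can be driven to one. We prove that, for every $\rho>0$, no algorithm can approximate this capacity from a rational channel matrix to within any fixed number of bits. This holds even for channels of positive zero-error capacity, whose listsize capacity with feedback has a single-letter formula. We also disprove the conjecture of Csisz\'ar and Narayan on when the zero-undetected-error capacity equals the Shannon capacity. The counterexample has three inputs and three outputs, the fewest possible.
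\end{abstract}

\section{Introduction and Results}
This paper concerns the listsize capacity of discrete memoryless channels (DMCs) without feedback, and its limit, the zero-undetected-error capacity. We first recall these capacities and two open problems about them.

\subsection{Decoding Without Undetected Errors}
A receiver that must never be wrong can discard a message only if that message could not have produced the observed output. The remaining messages form a list that surely contains the transmitted one. There are two common ways of asking that this list be short.
\begin{enumerate}
\item The probability that it has more than one element should tend to zero. The supremum of the rates for which this is possible is the \emph{zero-undetected-error (z.u.e.) capacity} $\Ceo$.
\item The $\rho$-th moment of its size should tend to one, where $\rho>0$ is given. The corresponding supremum is the \emph{listsize capacity} $\Cal$.
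\end{enumerate}
If $C_0$ and $C$ denote the zero-error capacity and the Shannon capacity, then $C_0\le\Cal\le\Ceo\le C$, and $\Cal$ tends to $\Ceo$ as $\rho\to0$~\cite{BL}.

The study of both quantities goes back to Forney~\cite{Forney}. With feedback, Bunte and Lapidoth~\cite{BL} showed that the listsize capacity equals the cutoff rate $\max_P E_0(\rho,P)/\rho$ whenever $C_0>0$, where $E_0$ is Gallager's function. Without feedback, the known general expressions are limits of $n$-letter bounds~\cite{ACZ,Telatar,BL}. Single-letter expressions are available when the channel law \emph{factorizes}, i.e., when there are positive functions $f$ and $g$ such that
\begin{equation}
\label{eq:factorize}
W(y|x)=f(x)g(y)\quad\text{whenever }W(y|x)>0.
\end{equation}
In that case $\Ceo=C$~\cite{CN}, and $\Cal$ is the cutoff rate~\cite[Prop.~I.6]{BL}. This covers all channels whose bipartite channel graph has no cycles~\cite{PS,Telatar}, such as the Z-channel and the erasure channels.

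The two problems, both recorded in~\cite{BL}, are the following. The first is to determine these capacities for arbitrary DMCs. The second is the conjecture of Csisz\'ar and Narayan~\cite{CN} that $\Ceo=C$ only if~\eqref{eq:factorize} holds on some capacity-achieving subset of the inputs.

\subsection{New Results}
Our main result is that, for the listsize capacity, the first problem has no algorithmic solution, not even a rough one. Call a DMC \emph{rational} if its transition probabilities are rational. Such a channel is given to an algorithm as a table of fractions.

\begin{theorem}
\label{thm:main}
Fix any $\rho>0$ and $A>0$. No algorithm outputs, for every rational DMC, a rational number within $A$ bits of $\Cal$. The same is true if only channels with $C_0>0$ are allowed.
\end{theorem}

Thus no formula that can be evaluated numerically expresses $\Cal$. This excludes, for example, optimizations of the usual information measures over a computably bounded number of letters and over auxiliary variables of computably bounded cardinality. The theorem also limits what achievability results and converses can accomplish.

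\begin{corollary}
\label{cor:bounds}
Fix a rational $\rho>0$ and any $A>0$.
\begin{enumerate}
\item No algorithm finds, for every rational DMC, an $n$ for which the $n$-letter bound~\eqref{eq:forney} below is within $A$ bits of $\Cal$.
\item If an algorithm enumerates valid upper bounds on $\Cal$ for every rational DMC, then for some channel all of them exceed $\Cal+A$.
\end{enumerate}
\end{corollary}
\begin{proof}
For each $n$, the bound~\eqref{eq:forney} can be computed to any precision. This gives Part~1. These bounds converge to $\Cal$. If Part~2 failed, we could therefore enumerate lower and upper bounds until two of them were within $A+1$ of each other.
\end{proof}

Our second result settles the conjecture.

\begin{theorem}
\label{thm:CN}
The channel whose rows $W(\cdot|x)$ are given by
\begin{equation}
\label{eq:example}
W=\begin{pmatrix}1&0&0\\ 1/2&1/2&0\\ 2/5&1/10&1/2\end{pmatrix}
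\end{equation}
has $\Ceo=C=\log(29/20)$, but its law does not factorize on any capacity-achieving subset of the inputs.
\end{theorem}

Theorem~\ref{thm:main} is proved in Sections~\ref{sec:construction}--\ref{sec:main}. Theorem~\ref{thm:CN} is proved in Section~\ref{sec:CN}, which can be read on its own. The Appendix shows that the conjecture does hold for channels with two inputs or two outputs.

\subsection{Notation and Definitions}
Logarithms are to base two. We write $\oplus$ for addition in vector spaces over $\F$, and $\one$ for an all-ones vector. In all other arithmetic, bits are the integers $0$ and $1$. Indicators are written $1\{\cdot\}$.

Let $W$ be a DMC with input alphabet $\set{X}$, and let $\set{X}^n(\bfy)=\{\bfx:W^n(\bfy|\bfx)>0\}$. A code of blocklength $n$ and rate $R$ assigns a codeword $\bfx_m\in\set{X}^n$ to each of $2^{nR}$ messages (we ignore rounding). The codewords need not be distinct. The decoder's list is
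\begin{equation}
\set{L}(\bfy)=\{m:\bfx_m\in\set{X}^n(\bfy)\}.
\end{equation}
With a uniformly drawn message, $\Cal$ is the supremum of the rates for which some sequence of codes has $\E[\card{\set{L}(\bfY)}^\rho]\to1$. For $\Ceo$ the requirement is $\Pr(\card{\set{L}(\bfY)}\ge2)\to0$.

We shall use the generalization of Forney's bound in~\cite[Prop.~I.5 and Sec.~V]{BL}. For every $n$,
\begin{equation}
\label{eq:forney}
\Cal\ge\max_P\;-\frac{1}{n\rho}\log\E\bigl[P\bigl(\set{X}^n(\bfY)\bigr)^\rho\bigr],
\end{equation}
where $P$ ranges over the distributions on $\set{X}^n$, and $\bfY$ is the output when the input is drawn from $P$. The right-hand side tends to $\Cal$ as $n\to\infty$.

\subsection{Codes for Signed Weights}
Theorem~\ref{thm:main} is derived from a combinatorial statement. A \emph{signed weight} on a finite $\F$-vector space $\set{A}$ is a function $d\colon\set{A}\to\mathbb{Z}$ with $d(0)=0$. It may take negative values. It extends to $\set{A}^n$ by summing over the positions.

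\begin{theorem}
\label{thm:core}
There is an algorithm that maps every Turing machine $M$ to a finite list of triples $(\set{A},d,R)$, where $d$ is a signed weight on $\set{A}$ and $R$ is a positive integer, such that the following hold.
\begin{enumerate}
\item (Converse part.) If $M$ does not halt, then for every triple and every $n$, every set $\set{C}\subseteq\set{A}^n$ whose distinct elements satisfy $d(\bfa\oplus\bfa')>0$ has $\card{\set{C}}\le2^{nR}$.
\item (Direct part.) If $M$ halts, then for some triple and all large $n$ there is a set $\set{C}\subseteq\set{A}^n$ of size $2^{n(R+1)}$ whose distinct elements satisfy $d(\bfa\oplus\bfa')\ge n$.
\end{enumerate}
\end{theorem}

The idea is to make every good code contain a repetition code. Some of the bits in each letter are free, and the others are forced to be copies of free bits, possibly from other positions. The pattern of copying defines permutations, and the weight forces these permutations to satisfy prescribed relations. Whether such permutations exist is undecidable.

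\subsection{Relationship to Earlier Work}
Capacity is known to be uncomputable for channels with memory~\cite{EPG}, and the solvability of network coding problems is undecidable~\cite{Li}. Theorem~\ref{thm:main} concerns one sender, one receiver, and no memory.

For DMCs, Boche and Deppe~\cite{BD} proved uncomputability results in a different model, in which the transition probabilities are computable real numbers. There one cannot decide whether an entry is zero, and even the zero-error capacity with feedback is uncomputable, although for rational channels it is given by a linear program. In our setting the channel matrix is known exactly. Closer in spirit are the questions about computing the Shannon capacity of a graph~\cite{AL} and the asymptotic rate--distance tradeoff of codes~\cite{Manin}.

Our source of undecidability is the work of Bowen, Chapman, Lubotzky, and Vidick~\cite{BCLV,BCV}, which builds on $\mathsf{MIP}^*=\mathsf{RE}$~\cite{MIPRE}. To show that a bit is a copy of another we use the theorem of Friedgut, Kalai, and Naor~\cite{FKN}. Testing an odd Boolean function by its sensitivity to noise is a standard device in hardness of approximation~\cite{Hastad,OD}. The code behind Theorem~\ref{thm:CN} has two layers. That such codes can outperform ordinary random codes under a fixed decoding rule is known from mismatched decoding~\cite{Lapidoth,SSMG}.

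The alphabets of our channels grow with the Turing machine, and the channels depend on $\rho$. We do not settle whether $\Ceo$ or $C_0$ is computable.

\section{The Construction}
\label{sec:construction}
\subsection{An Undecidable Problem on Permutations}
Let $\mathbb{G}$ be the free group on a finite set $\Sigma$, with identity $e$. A right action of $\mathbb{G}$ on a finite nonempty set $\Omega$ is specified by an arbitrary permutation of $\Omega$ for each element of $\Sigma$. Given a finite set $K\subset\mathbb{G}$ and a family $\set{K}$ of subsets of $K$, call $\omega\in\Omega$ \emph{good} if
\begin{equation}
\{w\in K:\omega w=\omega\}\in\set{K},
\end{equation}
and \emph{bad} otherwise.

\begin{theorem}[\cite{BCLV,BCV}]
\label{thm:BCLV}
From a Turing machine $M$ one can compute $\Sigma$, $K$, $\set{K}$, and a rational $\lambda>0$ with the following properties. If $M$ halts, then some finite action has no bad points. If $M$ does not halt, then in every finite action at least a fraction $\lambda$ of the points are bad.
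\end{theorem}

This is the main theorem of~\cite{BCV} combined with the reduction from games to subgroup tests in~\cite{BCLV}; see Section~7 of the latter. A subgroup test is a distribution on finitely many conditions of the above form. We have replaced it by the conjunction of the conditions of positive probability, which preserves both assertions.

\subsection{Tiles and Cells}
Fix $M$ and the data of Theorem~\ref{thm:BCLV}. Let $V\subset\mathbb{G}$ be a ball around $e$ in the word metric, of radius at least one, that contains $K$. Put $r=\card{V}$ and $q=2\card{K}+1$.

A \emph{tile} is a coloring $t\colon V\to\mathbb{Z}_q$ such that
\begin{equation}
K_t=\{w\in K:t(w)=t(e)\}\quad\text{belongs to }\set{K}.
\end{equation}
Let $\set{T}$ be the set of tiles. If it is empty, then $M$ does not halt and we output the empty list. A finite family of tiles is \emph{balanced} if, for every $t$, the tiles $t$ and $t+1$ occur in it equally often. In a balanced family $(t_i)$, the colors $t_i(v)$ are equidistributed over $\mathbb{Z}_q$ for each $v\in V$.

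A \emph{cell} has $2r$ \emph{slots}, which hold bits $u=(a_w,b_w)_{w\in V}$. Its \emph{visible part} is $\vis(u)=(a_e,b_e)$. The contents allowed for a cell of tile $t$ form the vector space
\begin{equation}
\label{eq:Ut}
\set{U}_t=\{u\in\F^{2r}:b_w=b_e\text{ for all }w\in K_t\}.
\end{equation}
Every $\set{U}_t$ contains the four \emph{trivial} contents, in which $a_w=a_e$ and $b_w=b_e$ for all $w$. In particular, it contains $\one$.

We define two functions on $\F^{2r}$. For the first, number the slots $0,\ldots,2r-1$ and give the $j$-th slot the \emph{mass} $(r+1)^{2r}+(r+1)^j$. Denote the masses of $a_w$ and $b_w$ by $\alpha_w$ and $\beta_w$, and let
\begin{equation}
\varphi(u)=\sum_{w\in V}\bigl(\alpha_w(a_w-a_e)+\beta_w(b_w-b_e)\bigr).
\end{equation}
The number $\sum_w\alpha_w$ can be written as a sum of masses in only one way, even if repetitions are allowed. Indeed, it is less than $(r+1)^{2r+1}$, so such a sum has at most $r$ terms. Adding them in base $r+1$ produces no carries, so the digits identify the terms. The same holds for $\sum_w\beta_w$.

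For the second function, let $\set{P}=\{(v,w)\in V^2:vw\in V\}$. Choose distinct powers of two $\theta(v,w,\xi)\ge1$, indexed by $(v,w)\in\set{P}$ and $\xi\in\mathbb{Z}_q$, and let
\begin{equation}
\gamma_t(u)=\sum_{(v,w)\in\set{P}}\Bigl(\theta\bigl(v,w,t(v)\bigr)(a_v\oplus b_{vw})-\theta\bigl(v,w,t(e)\bigr)(a_e\oplus b_w)\Bigr).
\end{equation}
The first function is odd and the second is even:
\begin{equation}
\label{eq:parity}
\varphi(u\oplus\one)=-\varphi(u),\qquad\gamma_t(u\oplus\one)=\gamma_t(u).
\end{equation}

Let $\eta$ be the reciprocal of a positive integer, to be chosen shortly, and put
\begin{equation}
\label{eq:constants}
\Lambda=\frac{1+\max_{t,u}\card{\gamma_t(u)}}{\eta},\qquad
B=1+\max_{t,u}\card{\Lambda\varphi(u)+\gamma_t(u)},\qquad
\epsilon=\frac{\eta}{85B^2},
\end{equation}
where the maxima are over $t\in\set{T}$ and $u\in\F^{2r}$. For a family of cells with tiles $(t_i)_{i\in I}$ and contents $u=(u_i)_{i\in I}$, write $\vis(u)=(\vis(u_i))_{i\in I}$ and
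\begin{equation}
\Phi(u)=\sum_{i\in I}\varphi(u_i),\qquad\Gamma(u)=\sum_{i\in I}\gamma_{t_i}(u_i),\qquad\Psi=\Lambda\Phi+\Gamma.
\end{equation}
Each cell contributes at most $B$ in absolute value to $\Psi$.

\begin{lemma}
\label{lem:rigid}
Let $(t_i)_{i\in I}$ be a balanced family of $N\ge1$ tiles. Let $\set{F}_1,\set{F}_2,\set{F}_3\subseteq\prod_{i\in I}\set{U}_{t_i}$ satisfy
\begin{align}
\card{\vis(\set{F}_p)}&\ge2^{(2-\epsilon^2)N},&&p=1,2,3,\label{eq:dense}\\
\Psi(u\oplus u')&\ge-\epsilon N,&&u\in\set{F}_p,\ u'\in\set{F}_{p'},\ p\ne p'.\label{eq:cross}
\end{align}
Then $\mathbb{G}$ has an action on $I$ with at most $c_0\eta N$ bad points. The constant $c_0$ does not depend on $\eta$ and can be computed from $\Sigma$ and $K$.
\end{lemma}

The lemma is proved in Section~\ref{sec:converse}. We choose $\eta$ so that $c_0\eta<\lambda$.

\subsection{The Triples}
Put
\begin{equation}
\label{eq:parameters}
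\delta=\frac{\epsilon}{16B},\qquad L=\frac{4}{\delta^2},\qquad k_0=\frac{16L}{\delta\epsilon^2}+\frac{2\card{\set{T}}}{\delta}.
\end{equation}
The numbers $1/\epsilon$, $1/\delta$, $L$, $\delta L/2$, and $k_0$ are integers. Our list has one triple for each balanced sequence of tiles $(t_1,\ldots,t_k)$ with $k_0\le k\le k_0+\card{\set{T}}$. Its alphabet and rate are
\begin{equation}
\set{A}=\F^L\times\set{U}_{t_1}\times\cdots\times\set{U}_{t_k},\qquad R=2k+\delta L/2.
\end{equation}
A letter $(c,u)$ thus consists of a \emph{label} $c\in\F^L$ and of $k$ cells. The signed weight is $d=(2k/\epsilon)d_0$, where
\begin{equation}
\label{eq:d0}
d_0(c,u)=\begin{cases}1\{\vis(u)\ne0\}&\text{if }c=0,\\ \epsilon k/2+\Psi(u)&\text{if }c\ne0.\end{cases}
\end{equation}
Codewords with the same labels are told apart only by their visible parts, which carry at most $2k$ bits per letter. A code of higher rate must use many label sequences, and this exposes it to $\Psi$.

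\section{The Converse Part of Theorem~\ref{thm:core}}
\label{sec:converse}
We need two known results. For $f\colon\F^m\to\F$, let $\hat f(S)$, $S\subseteq\{1,\ldots,m\}$, be the Fourier coefficients of $(-1)^f$, and let $\xi(f)=1-\sum_{\card{S}=1}\hat f(S)^2$.

\begin{lemma}[{\cite{FKN}, \cite[Sec.~2.5]{OD}}]
\label{lem:FKN}
There is an absolute constant $c_1$ such that every $f\colon\F^m\to\F$ differs from some coordinate function, or from its complement, on at most a fraction $c_1\xi(f)$ of $\F^m$.
\end{lemma}

\begin{lemma}[\cite{McD}]
\label{lem:McD}
If $G$ is uniform on $\F^m$ and $\Delta(G)$ is its Hamming distance from a nonempty set $\set{B}$, then $\card{\set{B}}2^{-m}\le\exp(-2\E[\Delta(G)]^2/m)$.
\end{lemma}

The second lemma is the bounded differences inequality applied to the event $\{\Delta(G)=0\}$.

\subsection{A Proof of Lemma~\ref{lem:rigid}}
Let $G$ be uniform on $\F^{2N}$, the set of all visible parts. The constants implied by $O(\cdot)$ can be computed from $\Sigma$ and $K$. They involve bounds on $\varphi$ and $\gamma_t$, but not $\Lambda$, $B$, $\eta$, or $N$.

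\emph{Step 1: From three sets to one odd map.}
For $g\in\F^{2N}$, pick an element of $\set{F}_p$ whose visible part is nearest to $g$. In each cell where its visible part disagrees with $g$, substitute the trivial content that agrees. Call the result $F_p(g)$, so that $\vis(F_p(g))=g$. By~\eqref{eq:dense} and Lemma~\ref{lem:McD}, the expected number of cells altered in $F_p(G)$ is at most $\epsilon N$. Altering a cell changes $\Psi$ by at most $2B$. Hence~\eqref{eq:cross} gives, with $\epsilon_1=5B\epsilon$,
\begin{equation}
\label{eq:expected}
\E\bigl[\Psi\bigl(F_p(G)\oplus F_{p'}(G\oplus z)\bigr)\bigr]\ge-\epsilon_1N,\qquad z\in\F^{2N},\ p\ne p'.
\end{equation}

For maps of this kind, put $F^*(g)=F(g\oplus\one)\oplus\one$, and let $\dist(F,F')$ be the expected number of cells in which $F(G)$ and $F'(G)$ differ. Consider a cell with visible part $(1,1)$. If its content is $\one$, it contributes $0$ to $\Psi$. Otherwise $\varphi\le-1$, and by~\eqref{eq:constants} the cell contributes at most $-1$. Taking $z=\one$ in~\eqref{eq:expected} therefore yields
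\begin{equation}
\dist(F_p,F_{p'}^*)\le\epsilon_1N,\qquad p\ne p'.
\end{equation}
The triangle inequality through $F_3^*$ gives $\dist(F_1,F_2)\le2\epsilon_1N$. Through $F_2$ it then gives $\dist(F_1,F_1^*)\le3\epsilon_1N$.

Let $F(g)$ equal $F_1(g)$ if the first bit of $g$ is zero, and $F_1^*(g)$ otherwise. Then $F=F^*$, $\vis(F(g))=g$, and $F$ takes values in $\prod_i\set{U}_{t_i}$. Moreover, $\dist(F,F_1)\le3\epsilon_1N$ and $\dist(F,F_2)\le5\epsilon_1N$. Let $\bar\Phi(z)$ and $\bar\Gamma(z)$ be the expectations of $\Phi$ and $\Gamma$ at $F(G)\oplus F(G\oplus z)$. By~\eqref{eq:expected},
\begin{equation}
\Lambda\bar\Phi(z)+\bar\Gamma(z)\ge-(1+16B)\epsilon_1N\ge-\eta N.
\end{equation}
Since $F=F^*$, it follows from~\eqref{eq:parity} that replacing $z$ with $z\oplus\one$ changes the sign of $\bar\Phi$ and leaves $\bar\Gamma$ unchanged. Thus $\Lambda\card{\bar\Phi(z)}\le\bar\Gamma(z)+\eta N$, and the choice of $\Lambda$ gives
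\begin{equation}
\label{eq:separate}
\card{\bar\Phi(z)}\le\eta N\quad\text{and}\quad\bar\Gamma(z)\ge-\eta N,\qquad z\in\F^{2N}.
\end{equation}

\emph{Step 2: The slots are nearly copies of visible bits.}
Each of the $2rN$ slots of $F(g)$ is a Boolean function $f$ of $g$. Because $F=F^*$, the coefficient $\hat f(S)$ vanishes when $\card{S}$ is even. Let $Z$ have independent Bernoulli$(1/4)$ components and be independent of $G$. Then
\begin{equation}
\Pr\bigl(f(G)\ne f(G\oplus Z)\bigr)=\frac12\sum_S\hat f(S)^2\bigl(1-2^{-\card{S}}\bigr)\ge\frac14+\frac{3}{16}\xi(f).
\end{equation}
For a visible slot this probability is exactly $1/4$. All masses are at least one, so averaging $\bar\Phi(Z)\le\eta N$ over $Z$ gives
\begin{equation}
\label{eq:xi}
\sum_f\xi(f)\le\frac{16}{3}\eta N,
\end{equation}
where the sum is over all the slots.

Let each slot \emph{point} to a coordinate of $g$ provided by Lemma~\ref{lem:FKN}. A slot that is identically equal to a coordinate points to that coordinate. Write $z=(z^a_j,z^b_j)_{j\in I}$, and let $\tilde z$ be the contents obtained by placing in each slot the bit of $z$ to which it points. For fixed $z$, the bit $f(G)\oplus f(G\oplus z)$ differs from the corresponding bit of $\tilde z$ with probability at most $2c_1\xi(f)$, since a possible complementation cancels. Hence~\eqref{eq:separate} and~\eqref{eq:xi} imply
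\begin{equation}
\label{eq:pointers}
\card{\Phi(\tilde z)}\le O(\eta N)\quad\text{and}\quad\Gamma(\tilde z)\ge-O(\eta N),\qquad z\in\F^{2N}.
\end{equation}

\emph{Step 3: The pointers are nearly permutations.}
The function $z\mapsto\Phi(\tilde z)$ is a linear form with integer coefficients on $\{0,1\}^{2N}$. Evaluate it at the indicator of its positive coefficients and at that of its negative ones. By~\eqref{eq:pointers}, only $O(\eta N)$ coefficients are nonzero.

The coefficient of $z^a_j$ is the total mass of the slots pointing to it, minus $\sum_w\alpha_w$. Suppose it is zero. By the uniqueness property of the masses, for each $w$ there is then exactly one cell whose slot $a_w$ points to $z^a_j$. The same holds for $z^b_j$ and the slots $b_w$. For each of the $2r$ slots we thus have a bijection between two subsets of $I$ of size $N-O(\eta N)$, which we extend to a permutation of $I$.

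After redirecting the pointers of $O(\eta N)$ cells, the contents of cell $i$ in $\tilde z$ are therefore
\begin{equation}
a_w=z^a_{\sigma_w(i)},\qquad b_w=z^b_{\pi_w(i)},\qquad w\in V,
\end{equation}
where $\sigma_w$ and $\pi_w$ are permutations of $I$, and $\sigma_e$ and $\pi_e$ are the identity. The bounds~\eqref{eq:pointers} continue to hold. By~\eqref{eq:Ut}, every cell that was not redirected satisfies
\begin{equation}
\label{eq:fixed}
\pi_w(i)=i,\qquad w\in K_{t_i}.
\end{equation}

\emph{Step 4: The permutations compose correctly.}
We can now write $\Gamma(\tilde z)=\sum_{j,l\in I}H(j,l)(z^a_j\oplus z^b_l)$, where
\begin{equation}
\label{eq:H}
H(j,l)=\sum_{(v,w)\in\set{P}}\Bigl(\theta\bigl(v,w,t_{i_v}(v)\bigr)1\{\pi_{vw}(i_v)=l\}-\theta\bigl(v,w,t_j(e)\bigr)1\{\pi_w(j)=l\}\Bigr)
\end{equation}
and $i_v=\sigma_v^{-1}(j)$. The integer matrix $H$ has at most $2r^2$ nonzero entries in each row and each column. Its entries sum to zero because the tiles are balanced.

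Suppose that $H$ has $N'$ nonzero entries. Greedily select at least $N'/(4r^2)$ of them, no two in the same row or column. Draw $z$ uniformly subject to the constraints
\begin{equation}
z^a_j\oplus z^b_l=1\{H(j,l)<0\}\quad\text{for each selected }(j,l).
\end{equation}
For every other pair $(j,l)$, the bit $z^a_j\oplus z^b_l$ is uniform. Consequently,
\begin{equation}
\E[\Gamma(\tilde z)]=\frac12\sum_{j,l}H(j,l)-\frac12\sum_{(j,l)\text{ selected}}\card{H(j,l)}\le-\frac{N'}{8r^2},
\end{equation}
and~\eqref{eq:pointers} shows that $N'=O(\eta N)$.

For all but $O(\eta N)$ cells $i$, the rows $\sigma_v(i)$, $v\in V$, of $H$ are thus all zero. Fix such an $i$ and a pair $(v,w)\in\set{P}$, and take $j=\sigma_v(i)$ and $l=\pi_w(j)$. The entry~\eqref{eq:H} is a combination of distinct powers of two with coefficients in $\{-1,0,1\}$, so it vanishes only if every coefficient does. The negative term indexed by $(v,w)$ is present, and only the positive term with the same index can cancel it. This means that
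\begin{equation}
\pi_{vw}(i)=\pi_w(\sigma_v(i))\quad\text{and}\quad t_i(v)=t_{\sigma_v(i)}(e).
\end{equation}
The case $w=e$ gives $\sigma_v(i)=\pi_v(i)$. For all but $O(\eta N)$ cells $i$ we conclude that
\begin{equation}
\label{eq:compose}
\pi_{vw}(i)=\pi_w(\pi_v(i))\quad\text{and}\quad t_i(v)=t_{\pi_v(i)}(e),\qquad(v,w)\in\set{P}.
\end{equation}

\emph{Step 5: The action.}
Let $s\in\Sigma$ act on $I$ by $is=\pi_s(i)$. By~\eqref{eq:compose} with $(v,w)=(s^{-1},s)$, the permutations $\pi_{s^{-1}}$ and $\pi_s^{-1}$ differ in $O(\eta N)$ places. Induction on the length of $w$, again using~\eqref{eq:compose}, shows that all but $O(\eta N)$ cells satisfy $iw=\pi_w(i)$ for every $w\in V$.

Consider a cell $i$ for which this holds together with~\eqref{eq:fixed} and~\eqref{eq:compose}. If $w\in K_{t_i}$, then $iw=i$. If $w\in K\setminus K_{t_i}$, then $t_{iw}(e)=t_i(w)\ne t_i(e)$, so $iw\ne i$. The elements of $K$ that fix $i$ therefore form the set $K_{t_i}\in\set{K}$, and $i$ is good.\qed

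\subsection{From a Large Code to Three Dense Sets}
Fix a triple in the list. Suppose that $\set{C}\subseteq\set{A}^n$ has more than $2^{nR}$ elements and that $d_0(\bfa\oplus\bfa')>0$ for any two distinct ones. We shall verify the hypotheses of Lemma~\ref{lem:rigid}. Since $c_0\eta<\lambda$, Theorem~\ref{thm:BCLV} will then imply that $M$ halts.

By~\eqref{eq:d0}, distinct codewords with the same label sequence have different visible parts. Each label sequence is thus used by at most $2^{2kn}$ codewords. Call it \emph{popular} if it is used by at least $2^{(2k-L)n}$. The other label sequences account for at most $2^{2kn}$ codewords in total. Hence there are more than $2^{n\delta L/2}-1$ popular sequences, and so at least $2^{n\delta L/2}$.

Starting from the set of popular sequences, repeat the following. If, at some position not yet fixed, a fraction at least $\delta$ of the remaining sequences have the same label, keep only these sequences and declare the position fixed. Let $\set{J}$ be the set of positions that are not fixed when this process stops. At least
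\begin{equation}
\delta^n2^{n\delta L/2}\ge2^{n\delta L/4}
\end{equation}
sequences remain, because $\delta L/4=1/\delta\ge\log(1/\delta)$. They agree outside $\set{J}$, so $\card{\set{J}}\ge\delta n/4$.

Two independent uniform draws from the remaining sequences agree at a given position of $\set{J}$ with probability at most $\delta$. We can therefore choose three of them such that each two agree in at most $3\delta\card{\set{J}}$ positions of $\set{J}$. In particular, they are distinct.

Let $I$ be the set of the cells at the positions in $\set{J}$. Their tiles are balanced. Their number $N=k\card{\set{J}}$ is at least $\delta kn/4$, so~\eqref{eq:parameters} gives
\begin{equation}
\label{eq:nsmall}
Ln\le\epsilon^2N/4.
\end{equation}
Let $\set{F}_p$ consist of the restrictions to $I$ of the codewords that use the $p$-th chosen label sequence. Then
\begin{equation}
\card{\vis(\set{F}_p)}\ge\frac{2^{(2k-L)n}}{2^{2k(n-\card{\set{J}})}}=2^{2N-Ln},
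\end{equation}
which proves~\eqref{eq:dense}.

Finally, let $u\in\set{F}_p$ and $u'\in\set{F}_{p'}$, with $p\ne p'$, be the restrictions of the codewords $\bfa$ and $\bfa'$. Each position where their labels agree contributes at most one to $d_0$. These positions comprise the complement of $\set{J}$ and at most $3\delta\card{\set{J}}$ further ones. Thus
\begin{equation}
0<d_0(\bfa\oplus\bfa')\le n+\frac{\epsilon N}{2}+\Psi(u\oplus u')+3\delta BN.
\end{equation}
Both $n$ and $3\delta BN$ are at most $\epsilon N/4$, by~\eqref{eq:nsmall} and~\eqref{eq:parameters}. This proves~\eqref{eq:cross}.\qed

\section{The Direct Part of Theorem~\ref{thm:core}}
\label{sec:direct}
Suppose that $M$ halts, and let $\mathbb{G}$ act on a finite set $\Omega$ with no bad points. The graph that joins $\omega$ to $\omega w$ whenever $w\in K$ and $\omega w\ne\omega$ has maximum degree at most $2\card{K}$. It therefore has a proper coloring $\chi\colon\Omega\to\mathbb{Z}_q$. Define $t_\omega(w)=\chi(\omega w)$ for $w\in V$. Then
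\begin{equation}
\label{eq:honesttile}
K_{t_\omega}=\{w\in K:\omega w=\omega\},
\end{equation}
so $t_\omega$ is a tile. Replacing $\Omega$ with $q$ disjoint copies, colored by $\chi,\chi+1,\ldots,\chi+q-1$, makes the family $(t_\omega)$ balanced.

Given arbitrary bits $(z^a_\omega,z^b_\omega)_{\omega\in\Omega}$, fill a cell of tile $t_\omega$ with
\begin{equation}
\label{eq:honest}
a_w=z^a_{\omega w},\qquad b_w=z^b_{\omega w},\qquad w\in V.
\end{equation}
This content lies in $\set{U}_{t_\omega}$ by~\eqref{eq:honesttile}, and its visible part is $(z^a_\omega,z^b_\omega)$. On the resulting $\card{\Omega}$ cells, $\Phi$ vanishes because $\omega\mapsto\omega w$ is a bijection. So does $\Gamma$, because for each $(v,w)\in\set{P}$,
\begin{equation}
\sum_\omega\theta\bigl(v,w,\chi(\omega v)\bigr)\bigl(z^a_{\omega v}\oplus z^b_{\omega vw}\bigr)=\sum_\omega\theta\bigl(v,w,\chi(\omega)\bigr)\bigl(z^a_{\omega}\oplus z^b_{\omega w}\bigr).
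\end{equation}

Let $f_t$ be the frequency of the tile $t$ in $(t_\omega)$. A sequence in which each $t$ occurs $\lceil k_0f_t\rceil$ times is balanced, and its length $k$ lies between $k_0$ and $k_0+\card{\set{T}}$. We use the corresponding triple. The $kn$ cells of a word of length $n$ accommodate $\lfloor k_0n/\card{\Omega}\rfloor$ disjoint copies of the family $(t_\omega)$. At most $\card{\set{T}}n+\card{\Omega}$ cells are left over, and this is at most $\delta kn$ for large $n$.

Given visible parts $g\in\F^{2kn}$, fill each copy according to~\eqref{eq:honest} and each leftover cell trivially. This defines an $\F$-linear map $F$ with
\begin{equation}
\label{eq:F}
\vis(F(g))=g\quad\text{and}\quad\Psi(F(g))\ge-\delta Bkn,\qquad g\in\F^{2kn}.
\end{equation}

We next use the Gilbert--Varshamov argument. Over an alphabet of size $Q$, and for $0<\xi<1$, at most $2^nQ^{(1-\xi)n}$ words agree with a given word in more than $\xi n$ positions. Greedy selection thus yields at least $(Q^\xi/2)^n$ words, any two of which agree in at most $\xi n$ positions. In particular, there are
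\begin{enumerate}
\item a set $\set{C}_1\subseteq(\F^L)^n$ of at least $2^{(\delta L-1)n}$ words that pairwise agree in at most $\delta n$ positions; and
\item a set $\set{C}_2\subseteq(\F^{2k})^n$ of at least $2^{(2k-2)n}$ words that pairwise differ in at least $n/(2k)$ positions.
\end{enumerate}
Take all the words whose label sequence is in $\set{C}_1$ and whose cells are $F(g)$ for some $g\in\set{C}_2$. Their rate is at least $2k+\delta L-3\ge R+1$.

If two distinct such words have the same labels, then $d_0(\bfa\oplus\bfa')\ge n/(2k)$. Otherwise their labels differ in at least $(1-\delta)n$ positions. By linearity,~\eqref{eq:F} applies to the cells of $\bfa\oplus\bfa'$, and omitting the positions with equal labels changes $\Psi$ by at most $\delta Bkn$. Those positions contribute nonnegatively to $d_0$, so
\begin{equation}
d_0(\bfa\oplus\bfa')\ge(1-\delta)\frac{\epsilon kn}{2}-2\delta Bkn\ge\frac{\epsilon kn}{4}\ge n.
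\end{equation}
In both cases $d(\bfa\oplus\bfa')\ge n$. Any $2^{n(R+1)}$ of these words form the required set.\qed

\section{A Proof of Theorem~\ref{thm:main}}
\label{sec:main}
We turn each triple $(\set{A},d,R)$ of Theorem~\ref{thm:core} into a channel. Roughly speaking, the channel tells the receiver a ball around the input, and the probability of the ball decays exponentially with its radius.

Fix an integer $\nu\ge\max\{\rho,1/\rho\}$. For a positive integer $h$, to be chosen at the end, put
\begin{equation}
D=h(1+\max\card{d}),\qquad J=2D+1,\qquad\kappa=\nu(R+1),\qquad\mu=\kappa/\rho.
\end{equation}
Let $\set{S}=\F^{\nu\kappa D}$. Note that $\mu\ge R+1$ and $\card{\set{S}}\ge2^{\mu D}$. The input alphabet is $\set{X}=\set{A}^h\times\set{S}$. Define $\|0\|=0$ and
\begin{equation}
\|(a,s)\|=D+d(a),\qquad(a,s)\in\set{X}\setminus\{0\}.
\end{equation}
These values lie in $\{0,\ldots,2D\}$, and $\|(a,s)\|\le D+d(a)$ holds for all $(a,s)$.

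At each use, the channel draws a radius $T\in\{0,\ldots,2D\}$ with $\Pr(T=\tau)$ proportional to $2^{-\kappa\tau}$, so that
\begin{equation}
\label{eq:T}
\tfrac12\,2^{-\kappa\tau}\le\Pr(T=\tau)\le2^{-\kappa\tau}.
\end{equation}
It also draws an independent bit $U$ with $\Pr(U=1)=2^{-2\kappa D}$. If $U=0$, then $Z=0$. If $U=1$, then $Z$ is uniform on $\{z:\|z\|\le T\}$. On input $x$, the output is $(x\oplus Z,T)$. This is a rational DMC that can be computed from the triple, $\nu$, and $h$. The inputs that can produce the output $(y,\tau)$ are exactly those $x'$ with $\|y\oplus x'\|\le\tau$.

\begin{lemma}
\label{lem:channel}
Let $\Theta=\nu(2+\log(J+1))$. If $M$ does not halt, then the channel of every triple has
\begin{equation}
\label{eq:upper}
\Cal\le\mu D+hR+\Theta.
\end{equation}
If $M$ halts, then for some triple, and for every $h$,
\begin{equation}
\label{eq:lower}
\Cal\ge\mu D+h(R+1)-\Theta.
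\end{equation}
\end{lemma}
\begin{proof}
Suppose that $M$ does not halt. Consider any code of blocklength $n$ and rate $R'$, and let $\bfa_m\in\set{A}^{hn}$ be the first component of the codeword $\bfx_m$. Define
\begin{equation}
\set{N}(m)=\{m':d(\bfa_m\oplus\bfa_{m'})\le0\}.
\end{equation}
These sets are the closed neighborhoods of a graph on the messages. The messages of an independent set have distinct words $\bfa_m$, so by Theorem~\ref{thm:core} there are at most $2^{nhR}$ of them. The Caro--Wei bound on the independence number~\cite{AS} gives
\begin{equation}
\label{eq:CW}
\sum_m\frac1{\card{\set{N}(m)}}\le2^{nhR}.
\end{equation}

Fix $m$. Each $m'\in\set{N}(m)$ has a profile $(\tau_1,\ldots,\tau_n)$, where $\tau_i=\|x_{m,i}\oplus x_{m',i}\|$, and its sum is at most $nD$. Some profile is shared by at least $J^{-n}\card{\set{N}(m)}$ of these messages. By~\eqref{eq:T}, with probability at least $4^{-n}2^{-\kappa nD}$ the radii equal this profile and all the bits $U_i$ are zero. If $m$ was sent, all these messages are then on the list. Hence
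\begin{align}
\E\bigl[\card{\set{L}(\bfY)}^\rho\bigr]
&\ge4^{-n}2^{-\kappa nD}J^{-\rho n}\,2^{-nR'}\sum_m\card{\set{N}(m)}^\rho\notag\\
&\ge4^{-n}2^{-\kappa nD}J^{-\rho n}\,2^{\rho n(R'-hR)},\label{eq:moment}
\end{align}
where~\eqref{eq:moment} follows from~\eqref{eq:CW} and the convexity of $\xi\mapsto\xi^{-\rho}$. The right-hand side is unbounded unless $R'\le\mu D+hR+\log J+2/\rho$. This proves~\eqref{eq:upper}.

Now suppose that $M$ halts. For a suitable triple and large $n$, Theorem~\ref{thm:core} provides a set $\set{C}\subseteq\set{A}^{hn}$ of size $2^{hn(R+1)}$ whose distinct elements satisfy $d(\bfa\oplus\bfa')\ge hn$. Let $P$ be uniform on $\set{C}\times\set{S}^n$, and let $\bfx$ be a point of its support with first component $\bfa$. Then
\begin{align}
\sum_{\bfx'}P(\bfx')\,2^{-\mu\sum_i\|x_i\oplus x'_i\|}
&\le\frac1{\card{\set{C}}}\sum_{\bfa'\in\set{C}}\prod_{i=1}^n\Bigl(2^{-\mu(D+d(a_i\oplus a'_i))}+\frac{1\{a_i=a'_i\}}{\card{\set{S}}}\Bigr)\notag\\
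&\le\frac{2^{n}2^{-\mu nD}}{\card{\set{C}}}\sum_{\bfa'\in\set{C}}2^{-\mu d(\bfa\oplus\bfa')}\label{eq:z1}\\
&\le2^{n+1}\,2^{-n(\mu D+h(R+1))},\label{eq:z2}
\end{align}
where~\eqref{eq:z1} holds because $\card{\set{S}}\ge2^{\mu D}$, and~\eqref{eq:z2} because $\mu\ge R+1$. Denote the right-hand side of~\eqref{eq:z2} by $\zeta$.

Put $T'_i=T_i$ if $U_i=0$, and $T'_i=2D$ otherwise. When $\bfx$ is sent, every $\bfx'\in\set{X}^n(\bfY)$ satisfies $\|x_i\oplus x'_i\|\le T'_i$ for all $i$. Therefore
\begin{equation}
P\bigl(\set{X}^n(\bfY)\bigr)\le\zeta\,2^{\mu\sum_iT'_i}.
\end{equation}
The $T'_i$ are independent, and $\E[2^{\kappa T'_i}]\le J+1$ by~\eqref{eq:T} and the choice of $\Pr(U=1)$. Since $\rho\mu=\kappa$, we obtain
\begin{equation}
\E\bigl[P\bigl(\set{X}^n(\bfY)\bigr)^\rho\bigr]\le\zeta^\rho(J+1)^n.
\end{equation}
Substituting this into~\eqref{eq:forney} proves~\eqref{eq:lower}.
\end{proof}

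Assume now that some algorithm approximates $\Cal$ to within $A$, which we may take to be an integer. Since $\rho$ is an arbitrary real number, we also use this algorithm to estimate $\mu D$. The erasure channel with input alphabet $\set{S}$ and erasure probability $p=2^{-\kappa D}$ factorizes, so its listsize capacity is its cutoff rate
\begin{equation}
-\rho^{-1}\log\bigl(p+(1-p)\card{\set{S}}^{-\rho}\bigr).
\end{equation}
As $\card{\set{S}}^{-\rho}\le p$, this lies between $\mu D-\nu$ and $\mu D$.

Given $M$, compute the list of triples. For each triple choose $h$ so that $h/2>\Theta+2A+\nu$, which is possible because $\Theta$ grows logarithmically in $h$. Run the algorithm on the channel of Lemma~\ref{lem:channel} and on the erasure channel, and subtract the second estimate from the first. The difference is within $2A+\nu$ of $\Cal-\mu D$. By Lemma~\ref{lem:channel}, it exceeds $h(R+1/2)$ for some triple if and only if $M$ halts. This decides the halting problem, a contradiction.

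For the last assertion of the theorem, place a noiseless binary channel in parallel with a given DMC. This makes $C_0$ positive and does not decrease $\Cal$. Nor does it increase $\Cal$ by more than one bit. To see this, discard the worse half of the messages of a good code, so that the $\rho$-th moment tends to one uniformly over the rest. Then keep only the messages that share the most common input sequence of the binary channel. They form a good code for the original channel. An algorithm for channels with $C_0>0$ would thus yield one for all channels, with error $A+1$.\qed

\section{A Proof of Theorem~\ref{thm:CN}}
\label{sec:CN}
Label the inputs and outputs of~\eqref{eq:example} by $0,1,2$. The input distribution $P=(63,42,40)/145$ induces the output distribution $Q=(20,5,4)/29$. The relative entropies $D(W(\cdot|x)\|Q)$ for $x=0,1,2$ are
\begin{equation}
\log\frac{29}{20},\qquad\frac12\log\frac{29}{40}+\frac12\log\frac{29}{10},\qquad\frac12\log\frac{29}{50}+\frac12\log\frac{29}{8}.
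\end{equation}
They are equal, so $P$ achieves capacity and $C=\log(29/20)$. The optimal output distribution is unique and $W$ is invertible, so no other input distribution achieves capacity. The only capacity-achieving subset is thus the whole input alphabet. On it,~\eqref{eq:factorize} would imply $W(0|1)W(1|2)=W(1|1)W(0|2)$, but the two sides are $1/20$ and $1/5$.

It remains to achieve $C$ without undetected errors. We may take $n$ divisible by $29$, padding otherwise. The message has two independent parts. The first selects a set of $8n/29$ positions, in which the symbol $2$ is sent. The second is sent in the other $21n/29$ positions, in their natural order, using the symbols $0$ and $1$.

The output $2$ occurs only in the selected positions, independently in each with probability $1/2$. The receiver discards every candidate set that misses a position where $2$ was received. Draw the candidate sets independently and uniformly. With probability tending to one, the number of received $2$'s is $j=4n/29+o(n)$. A given incorrect candidate then survives with probability
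\begin{equation}
\binom{8n/29}{j}\Big/\binom{n}{j}=2^{-nR_1+o(n)},\qquad R_1=H_{\mathrm b}\Bigl(\frac4{29}\Bigr)-\frac8{29},
\end{equation}
where $H_{\mathrm b}$ is the binary entropy function. At every rate below $R_1$ there are therefore codes for which, with probability tending to one, only the correct set survives.

Once the set is known, the other positions form a Z-channel with crossover probability $1/2$. Its law factorizes, so its z.u.e.\ capacity is its Shannon capacity $\log(5/4)$. We encode the second part with a good z.u.e.\ code for it. With probability tending to one, the transmitted message is then the only one that could have produced the output. Hence
\begin{equation}
\Ceo\ge H_{\mathrm b}\Bigl(\frac4{29}\Bigr)-\frac8{29}+\frac{21}{29}\log\frac54=\log29-\log5-2=C.
\end{equation}
The reverse inequality always holds.\qed

\appendices
\section{Channels with Two Inputs or Two Outputs}
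We show that the conjecture of Csisz\'ar and Narayan holds for these channels. Let $\Ceo=C$. If $C=0$, then any single input is a capacity-achieving subset on which the law factorizes. Assume therefore that $C>0$.

If there are two inputs, merge all the outputs that can be reached from both. This preserves $\Ceo$~\cite[Prop.~I.7]{BL}, so the merged channel still has Shannon capacity $C$. Its optimal input distribution has full support, and under it the data processing inequality holds with equality. The ratio $W(y|0)/W(y|1)$ is thus constant on the merged outputs, which is~\eqref{eq:factorize}.

If there are two outputs, then $\Ceo>0$ implies that some input produces only one of them. Capacity is achieved on two inputs with the largest and the smallest value of $W(0|x)$. One of these two is deterministic, so the channel graph restricted to them has no cycle, and the law factorizes there.

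\end{document}
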